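\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Unconditional upper bounds for the moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without any unproved hypothesis, we show that the $2k$th moment of $\zeta'(\rho)$, averaged over all non-trivial zeros of $\zeta(s)$ up to height $T$, is $O((\log T)^{k(k+2)})$ for every real $k$ with $0<k\leq 2/3$. This is the order conjectured by Gonek and Hejhal, and the bound was previously known under the Riemann Hypothesis. If the zeros to the left of the critical line are omitted, the bound holds for $0<k\leq 2$.
\end{abstract}

\maketitle

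\section{Introduction \& statement of the main results}

Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of the Riemann zeta-function, repeated according to multiplicity, and let $N(T)\sim\frac{T}{2\pi}\log T$ be the number of them with $0<\gamma\leq T$. We study the discrete moments
\[
J_k(T)=\frac{1}{N(T)}\sum_{0<\gamma\leq T}\big|\zeta'(\rho)\big|^{2k}
\]
for real $k>0$. A conjecture of Gonek \cite{Gon89} and Hejhal \cite{Hej} states that $J_k(T)\asymp(\log T)^{k(k+2)}$, and Hughes, Keating, and O'Connell \cite{HKO} have predicted an asymptotic formula.

Under the Riemann Hypothesis the order of $J_k(T)$ is now known. Gonek \cite{Gon84} treated $k=1$ and Ng \cite{Ng} treated $k=2$. Adapting a method of Soundararajan \cite{Sou}, Milinovich \cite{Mil} proved that $J_k(T)\ll(\log T)^{k(k+2)+\varepsilon}$ for $k\in\mathbb{N}$. Kirila \cite{Kir}, building on work of Harper \cite{Har}, removed the $\varepsilon$ and allowed all real $k>0$. Matching lower bounds are due to Milinovich and Ng \cite{MN} and to Gao \cite{Gao}. The unconditional estimates in \cite{Gar,GS,LS} concern sums restricted to zeros on the critical line.

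Zeros off the line, if there are any, present a serious obstacle, because the functional equation gives
\begin{equation}\label{reflect}
\big|\zeta'(1-\bar\rho)\big|\asymp\gamma^{\beta-1/2}\big|\zeta'(\rho)\big|.
\end{equation}
Our aim is to remove the Riemann Hypothesis from the theorems of Milinovich and Kirila for a range of $k$, with no loss in the bound.

\begin{theorem}\label{th1}
Let $0<k\leq 2/3$. Then, unconditionally, for sufficiently large $T$ we have
\[
\frac{1}{N(T)}\sum_{0<\gamma\leq T}\big|\zeta'(\rho)\big|^{2k}\ll_k(\log T)^{k(k+2)}.
\]
\end{theorem}

To our knowledge, this bound was not known unconditionally for any $k>0$. We have not been able to remove the hypothesis when $k>2/3$, and doing so would have consequences for the density of zeros. Indeed, by \eqref{reflect}, the bound for a given $k$ implies that the number of zeros with $T/2<\gamma\leq T$, $\beta\geq\sigma>\half$ and $|\zeta'(\rho)|\geq T^{-\varepsilon}$ is $\ll T^{1-2k(\sigma-1/2)+O(\varepsilon)}$. The exponent in Ingham's density theorem \cite{Ing} is
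\[
\frac{3(1-\sigma)}{2-\sigma}=1-\tfrac43\big(\sigma-\half\big)+O\big((\sigma-\half)^2\big).
\]
For these zeros, therefore, any $k>2/3$ would improve on Ingham's slope $4/3$, and $k=1$ would give the density hypothesis.

As in \cite{Mil}, we obtain our result for $\zeta'(\rho)$ from one for the shifted values $\zeta(\rho+\alpha)$. In view of \eqref{reflect}, we attach a weight that grows with $\beta$.

\begin{theorem}\label{th2}
Let $0<k\leq 2$. Then, unconditionally, for sufficiently large $T$ we have
\[
\frac{1}{N(T)}\sum_{\substack{0<\gamma\leq T\\ \beta\geq 1/2}}T^{\frac43(\beta-\frac12)}\max_{|\alpha|\leq 1/\log T}\big|\zeta(\rho+\alpha)\big|^{2k}\ll_k(\log T)^{k^2}.
\]
\end{theorem}

This gives longer ranges of $k$ for two other averages, each of which equals $J_k(T)$ if the Riemann Hypothesis is true.

\begin{corollary}\label{cor}
Fix $c\geq0$. Unconditionally, for sufficiently large $T$ we have
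\begin{align*}
\frac{1}{N(T)}\sum_{\substack{0<\gamma\leq T\\ \beta\geq 1/2-c/\log T}}\big|\zeta'(\rho)\big|^{2k}&\ll_{k,c}(\log T)^{k(k+2)}\qquad(0<k\leq2),\\
\frac{1}{N(T)}\sum_{0<\gamma\leq T}\big|\zeta'(\rho)\zeta'(1-\rho)\big|^{k}&\ll_k(\log T)^{k(k+2)}\qquad(0<k\leq4/3).
\end{align*}
\end{corollary}

The second bound is sharp at $k=1$, by Gonek's unconditional formula $\sum_{0<\gamma\leq T}\zeta'(\rho)\zeta'(1-\rho)\sim\frac{T}{24\pi}(\log T)^4$; see \cite{Gon84,DHP}.

Combining a density theorem with H\"older's inequality is not enough to prove Theorem \ref{th2}. The $2k$th moment is expected to come from a proportion of roughly $(\log T)^{-k^2}$ of the zeros. The estimates of Selberg \cite{Sel} and Jutila \cite{Jut} allow all of these zeros to lie at a distance of order $\log\log T/\log T$ from the line, where the weight is a power of $\log T$. We therefore detect zeros with respect to a measure that has been tilted by a substitute for $|\zeta|^{2k}$.

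The substitute is constructed by the method of Harper \cite{Har} and of Radziwi{\l}{\l} and Soundararajan \cite{RS}. Following Heap, Radziwi{\l}{\l}, and Soundararajan \cite{HRS}, we use it together with the twisted fourth moment of $\zeta(s)$ from \cite{HY,BBLR}. Detecting zeros by means of a mollifier, the fourth moment, and powers of Dirichlet polynomials is classical (see \cite{Ing} and Chapter 12 of \cite{Mon}). Our task is to carry this out in the tilted measure, while also controlling $\zeta(\rho+\alpha)$, at the cost of only a constant factor.

\section{An inequality for $|\zeta(s)|$ near a cluster of zeros}

Throughout, $T$ is large, $L=\log T$, and $p$ denotes a prime. Implied constants may depend on $k$. We put
\[
\zeta^*(\rho)=\max_{|\alpha|\leq1/L}|\zeta(\rho+\alpha)|\qquad\text{and}\qquad I_k(T)=T+\int_{T/5}^{5T}|\zeta(\half+it)|^{2k}\,dt.
\]
Theorem 1 of \cite{HRS} gives the unconditional bound
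\begin{equation}\label{hrs}
I_k(T)\ll TL^{k^2}\qquad(0<k\leq2).
\end{equation}
We also recall that $\zeta(s)=\chi(s)\zeta(1-s)$, where $|\chi(\sigma+it)|\asymp t^{1/2-\sigma}$ for bounded $\sigma$ and $t\geq1$.

An analytic function is small near a cluster of its zeros. Because of this familiar principle, we shall not need to know how often clusters occur.

\begin{lemma}\label{cluster}
Let $k>0$, $\half\leq\sigma\leq1$ and $0<r\leq2$. Let $\mathcal N(t)$ be the number of zeros of $\zeta(s)$ in the disc $|s-\sigma-it|\leq r$, and let $\mathcal M(t)$ be the maximum of $|\zeta(s)|$ on this disc. Then
\[
\int_{T/2}^{3T}4^{k\mathcal N(t)}\mathcal M(t)^{2k}\,dt\ll T^{2k\max(0,\frac12-\sigma+6r)}I_k(T).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{lines}
\int_{T/4}^{4T}|\zeta(u+it)|^{2k}\,dt\ll T^{2k\max(0,\frac12-u)}I_k(T)\qquad(-12\leq u\leq13).
\end{equation}
By the functional equation we may suppose that $u\geq\half$. Gabriel's convexity theorem \cite{Gab} states that if $f$ is holomorphic on a closed vertical strip and tends to zero uniformly at infinity there, then $\int|f(u+it)|^{q}dt$ is a logarithmically convex function of $u$ for each $q>0$. Taking $f(s)=\frac{s-1}{s+1}\zeta(s)e^{(s-iv)^2}$, we obtain
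\[
\int_{\mathbb R}|f(u+it)|^{2k}dt\leq\int_{\mathbb R}|f(\half+it)|^{2k}dt+\int_{\mathbb R}|f(13+it)|^{2k}dt.
\]
Integrating over $T/4\leq v\leq4T$ gives \eqref{lines}.

Now put $s_0=\sigma+it$ and apply the maximum principle to $\zeta(s)/\prod(s-\rho)$, the product being over the $\mathcal N(t)$ zeros in the disc. Each factor has modulus at most $2r$ on the disc and at least $4r$ on the circle $|s-s_0|=5r$. Since $|\zeta|^{2k}$ is subharmonic, it follows that
\[
\big(2^{\mathcal N(t)}\mathcal M(t)\big)^{2k}\leq\max_{|s-s_0|=5r}|\zeta(s)|^{2k}\leq\frac1{\pi r^2}\iint_{|u+iv|\leq6r}|\zeta(s_0+u+iv)|^{2k}\,du\,dv.
\]
We integrate over $t$ and use \eqref{lines}.
\end{proof}

\begin{lemma}\label{unweighted}
For every $k>0$ we have
\[
\sum_{\substack{T<\gamma\leq2T\\ \beta\geq1/2}}\zeta^*(\rho)^{2k}\ll L\,I_k(T).
\]
\end{lemma}

\begin{proof}
For $j\geq0$ put $r_j=4(25/24)^j/L$ and $\sigma_j=\half+6r_j-24/L$. Then $\sigma_0=\half$ and $\sigma_{j+1}=\sigma_j+r_j/4$, and only those $j$ with $\sigma_j<1$ matter. If $\sigma_j\leq\beta<\sigma_{j+1}$ and $|t-\gamma|\leq r_j/4$, then the disc $|s-\rho|\leq1/L$ lies in the disc $|s-\sigma_j-it|\leq r_j$. By Lemma \ref{cluster} with $\sigma=\sigma_j$ and $r=r_j$, the zeros with $\sigma_j\leq\beta<\sigma_{j+1}$ contribute at most
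\[
\frac2{r_j}\int_{T/2}^{3T}\mathcal N(t)\mathcal M(t)^{2k}\,dt\ll\frac{I_k(T)}{r_j}.
\]
Since $\sum_j1/r_j\ll L$, the lemma follows.
\end{proof}

We remark that under the Riemann Hypothesis \eqref{hrs} holds for all $k>0$, by \cite{Har}. Thus Lemma \ref{unweighted} and Cauchy's inequality already recover Kirila's theorem.

\section{Two mean-value estimates}

Let the $X(p)$, for $p\leq T$, be independent and uniformly distributed on the unit circle, and extend $X$ completely multiplicatively. If $A(s)=\sum a(n)n^{-s}$ is supported on integers with no prime factor exceeding $T$, we write $A(s,X)=\sum a(n)X(n)n^{-s}$. At the point $X_t$ given by $X_t(p)=p^{-it}$ we have $A(s,X_t)=A(s+it)$. We say that $A$ has length at most $\xi$ if $a(n)=0$ for $n>\xi$. Finally, we put
\[
Z(s)=\prod_{p\leq T}(1-p^{-s})^{-1}.
\]
The Dirichlet series of $Z(s)$ converges absolutely for $\Re s>0$.

\begin{lemma}\label{mvt}
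Let $A$ be a Dirichlet polynomial with arbitrary complex coefficients. The following estimates hold with absolute implied constants.
\begin{enumerate}[(i)]
\item If $A$ has length at most $T$, then
\[
\int_{T/2}^{3T}|A(\half+it)|^2\,dt\ll T\,\E|A(\half,X)|^2.
\]
\item If $A$ has length at most $T^{1/10}$ and $-T/4\leq\tau\leq T/4$, then
\begin{multline*}
\int_{T/2}^{3T}|\zeta(\half+it+i\tau)|^4|A(\half+it)|^2\,dt\\
\ll T\int_0^{2\pi}\E\Big[\big|Z\big(\half+i\tau+16e^{i\theta}/L,X\big)\big|^4|A(\half,X)|^2\Big]\,d\theta.
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E|A(\half,X)|^2=\sum|a(n)|^2/n$, part (i) is the classical mean-value theorem (Theorem 6.1 of \cite{Mon}).

For (ii), translate $t$ and replace $A(s)$ by $A(s-i\tau)$. As $X(n)n^{-i\tau}$ has the same law as $X(n)$, it suffices to treat $\tau=0$ with the integral extended to $[T/4,4T]$. We may assume that $\max|a(n)|=1$. Put
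\[
\mathcal E(\eta)=\E\big[|Z(\half+\eta,X)|^4|A(\half,X)|^2\big],
\]
and let $\mathcal E^*$ be the mean of $\mathcal E$ on the circle $|\eta|=16/L$. Since $\mathcal E$ is subharmonic, its value at $0$ and its means on smaller concentric circles are at most $\mathcal E^*$.

For $\mathbf z=(z_1,z_2,z_3,z_4)$ with positive real parts, define the diagonal sum
\[
\mathcal D(\mathbf z)=\sum_{mm_1m_2=nn_1n_2}\frac{a(m)\overline{a(n)}}{(mn)^{1/2}\,m_1^{1/2+z_1}m_2^{1/2+z_2}n_1^{1/2+z_3}n_2^{1/2+z_4}}.
\]
Separating the primes $p>T$ and applying Ramanujan's identity to them, we find that
\begin{multline}\label{diag}
\mathcal D(\mathbf z)=\E\Big[Z(\half+z_1,X)Z(\half+z_2,X)Z(\half+z_3,\overline X)Z(\half+z_4,\overline X)|A(\half,X)|^2\Big]\\
\times\frac{\prod_{j=1,2}\prod_{l=3,4}(\zeta/Z)(1+z_j+z_l)}{(\zeta/Z)(2+z_1+z_2+z_3+z_4)}.
\end{multline}
This continues $\mathcal D$ meromorphically. Fix a smooth function $\Phi\geq0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/4,4]$. Theorem 1.1 of Bettin, Bui, Li, and Radziwi{\l}{\l} \cite{BBLR}, applied after a partition of unity, states that for $z_j\ll1/L$ we have
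\begin{multline}\label{bblr}
\int_{\mathbb R}\prod_{j=1,2}\zeta(\half+z_j+it)\prod_{l=3,4}\zeta(\half+z_l-it)\,|A(\half+it)|^2\,\Phi\Big(\frac tT\Big)dt\\
=\sum_{\mathbf z'}\mathcal D(\mathbf z')\int_{\mathbb R}\Big(\frac t{2\pi}\Big)^{\frac12\sum_{j=1}^4(z_j'-z_j)}\Phi\Big(\frac tT\Big)dt+O_\varepsilon\big(T^{17/20+\varepsilon}\big).
\end{multline}
Here $\mathbf z'$ runs over six vectors: $\mathbf z$ itself, $(-z_3,-z_4,-z_1,-z_2)$, and the four obtained from $\mathbf z$ by replacing one pair $(z_j,z_l)$, with $j\in\{1,2\}$ and $l\in\{3,4\}$, by $(-z_l,-z_j)$.

Average \eqref{bblr} over the torus $|z_j|=2^j/L$, $1\leq j\leq4$. The left-hand side is holomorphic, so it averages to its value at $\mathbf z=0$. On the torus, the entries of each $\mathbf z'$ have moduli $2/L$, $4/L$, $8/L$, $16/L$ in some order. Hence $|z_j'+z_l'|\asymp1/L$, and both $\zeta$ and $Z$ have modulus $\asymp L$ at $1+z_j'+z_l'$ (the latter by Mertens' estimates). The quotient in \eqref{diag} is therefore bounded, and
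\[
\mathcal D(\mathbf z')\ll\mathcal E(z_1')+\mathcal E(z_2')+\mathcal E(\overline{z_3'})+\mathcal E(\overline{z_4'}).
\]
It follows that the integral to be estimated is $\ll T\mathcal E^*+T^{17/20+\varepsilon}$.

To absorb the second term, let $b(n)$ be the coefficients of $Z^2A$. For $n\leq T$ we have $a(n)=(b*\mu*\mu)(n)$, so $|b(n)|\gg T^{-\varepsilon}$ for some $n\leq T^{1/10}$. Thus $T\mathcal E^*\geq T\sum|b(n)|^2/n\gg T^{9/10-2\varepsilon}$, which suffices.
\end{proof}

\section{A substitute for the Euler product}

By a \emph{$B$-product} we mean a function
\[
G=\prod_{p\leq T}G_p,\qquad G_p=\exp\Re\Big(\frac{b_pX(p)}{\sqrt p}+\frac{c_pX(p)^2}{p}\Big),
\]
where $b_p$ and $c_p$ are complex numbers of modulus at most $B$. Jensen's inequality and Taylor's theorem give
\begin{equation}\label{local}
1\leq\E\,G_p=\exp\Big(\frac{|b_p|^2}{4p}+O_B\big(p^{-3/2}\big)\Big).
\end{equation}
The next lemma is a version of the construction in \cite{Har,RS,HRS}. It provides a single function whose positive and negative powers are all majorized using short Dirichlet polynomials.

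\begin{lemma}\label{weight}
Let $2\leq y\leq T$ and put $Y=\exp\Re\sum_{p\leq y}X(p)/\sqrt p$. There are a positive measurable function $w$ of $X$, and functions $W_a$ for $-200\leq a\leq200$, with the following properties.
\begin{enumerate}[(i)]
\item Each $W_a$ is a finite sum of terms $|A(\half,X)|^2$, where $A$ has length at most $y$.
\item For every $X$ we have $w^a\ll W_a$, with an absolute constant.
\item For every $B$ and every $B$-product $G$ we have $\E[W_aG]\ll_B\E[Y^aG]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $y_j$ for $j\geq0$ by $\log y_j=10^{-4}e^{-j}\log y$, and choose $J\geq1$ with $y_J<2$. For $1\leq j\leq J$ put
\[
P_j=\sum_{y_j<p\leq y_{j-1}}\frac{X(p)}{\sqrt p},\qquad E_j=\sum_{m=0}^{800j}\frac{(aP_j/2)^m}{m!},\qquad Q_j=\Big(\frac{P_j}{j}\Big)^j,
\]
and let $Q_0=1$. Let $r(X)$ be the largest $j$ with $|P_j|>j$, or $0$ if there is none. We define
\[
w=\exp\Re\sum_{r(X)<j\leq J}P_j\qquad\text{and}\qquad W_a=\sum_{r=0}^J\Big|Q_r\prod_{r<j\leq J}E_j\Big|^2.
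\]
Property (i) holds because $\prod_jy_{j-1}^{800j}\leq y$.

Since $\sum_{m>n}|z|^m/m!\leq2^{-n}e^{2|z|}$, we have
\begin{equation}\label{taylor}
\big|E_je^{-aP_j/2}-1\big|\leq2^{-800j}e^{300|P_j|}.
\end{equation}
For $j>r(X)$ the right-hand side is at most $2^{-j}$. Also $|Q_{r(X)}|\geq1$. Hence the term $r=r(X)$ of $W_a$ is at least $w^a\prod_{j\geq1}(1-2^{-j})^2$, which proves (ii).

For (iii), let $G^{(j)}$ be the product of the $G_p$ with $y_j<p\leq y_{j-1}$, and let $G^{(0)}$ be the product of those with $p>y_0$. The sum of $1/p$ over $y_j<p\leq y_{j-1}$ is $O(1)$. So \eqref{local}, together with the inequality $e^{\lambda|z|}\leq\sum_{m=0}^3e^{2\lambda\Re(i^mz)}$, shows that
\begin{equation}\label{block}
\E\big[e^{\lambda|P_j|}G^{(j)}\big]\ll_{\lambda,B}1\qquad(\lambda\geq0,\ j\geq1).
\end{equation}
In particular $\E\,G^{(j)}\leq C_0$ for $j\geq1$, where $C_0=C_0(B)\geq1$. Put $g_j=\E[e^{a\Re P_j}G^{(j)}]$, so that $g_j\geq1$ by \eqref{local}. From \eqref{taylor} and \eqref{block} we get
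\[
\E\big[|E_j|^2G^{(j)}\big]\leq g_j+O_B(2^{-j})\leq g_j\big(1+O_B(2^{-j})\big).
\]
As $u^2\leq e^u$ for $u\geq0$, we have $|Q_r|^2\leq\lambda^{-2r}e^{\lambda|P_r|}$ for $r\geq1$ and $\lambda>0$. The choice $\lambda^2=2C_0$ gives $\E[|Q_r|^2G^{(r)}]\ll_B(2C_0)^{-r}$. By independence,
\[
\E[W_aG]\ll_B\E\big[G^{(0)}\big]\sum_{r=0}^JC_0^r(2C_0)^{-r}\prod_{r<j\leq J}g_j\leq2\,\E\big[G^{(0)}\big]\prod_{j=1}^Jg_j.
\]
The product $\E[G^{(0)}]\prod_jg_j$ differs from $\E[Y^aG]$ only in the factors with $y_0<p\leq y$. The sum of $1/p$ over these primes is $O(1)$, so (iii) follows from \eqref{local}.
\end{proof}

\section{An inequality for $|\zeta(\rho+\alpha)|$ when $\beta>\frac12$}

In this section and the next, $0<k\leq2$ and $200\leq U\leq L/2$. All estimates are uniform in $U$. We shall consider the zeros with $h\leq\beta-\half<2h$, where
\[
h=U/L,\qquad y=e^{1/h}=T^{1/U},\qquad x=T^{1/100}.
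\]
Note that $e^2\leq y\leq x^{1/2}$. We take $Y$, $w$ and $W_a$ from Lemma \ref{weight} with this $y$, and write $w(t)=w(X_t)$. We shall use the rectangles
\begin{align*}
\Omega_0&=\{\omega:h/2\leq\Re\omega\leq3h,\ |\Im\omega|\leq2h\},\\
\Omega&=\{\omega:h/4\leq\Re\omega\leq4h,\ |\Im\omega|\leq3h\}.
\end{align*}

Fix a smooth function $\phi:\mathbb R\to[0,1]$ with $\phi(u)=1$ for $u\leq1$ and $\phi(u)=0$ for $u\geq2$. Define
\[
M(s)=\sum_{n}\frac{\mu(n)}{n^s}\,\phi\Big(\frac{\log n}{\log x}\Big)\qquad\text{and}\qquad F(s)=\zeta(s)M(s).
\]
The Dirichlet coefficient of $F$ at $n=1$ is $1$, and those with $1<n\leq x$ vanish. For integers $3\leq j\leq100$ put $\phi_j(n)=\phi\big(3+h\log(n/T^{1/j})\big)$. This equals $1$ for $n\leq T^{1/j}/y^2$ and $0$ for $n\geq T^{1/j}/y$. If $H(s)$ is a Dirichlet series $\sum c(n)n^{-s}$, or the continuation of one, we set
\[
H^{[j]}(s)=H(s)-\sum_nc(n)\phi_j(n)n^{-s},
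\]
and then $H_3=H^{[3]}$ and $H_j=H^{[j]}-H^{[j-1]}$ for $4\leq j\leq100$. For $j\geq4$, the function $H_j$ is a Dirichlet polynomial of length at most $T^{1/(j-1)}/y$. Since $\phi_{100}(1)=1$, we have
\begin{equation}\label{decomp}
F=1+\sum_{j=3}^{100}F_j\qquad\text{and}\qquad\zeta=S+\sum_{j=3}^{100}\zeta_j,
\end{equation}
where $S(s)=\sum_n\phi_{100}(n)n^{-s}$. Finally, let $R=1-MS$. The polynomials $S$, $M$ and $R$ have lengths at most $x$, $x^2$ and $x^3$, respectively.

\begin{lemma}\label{tails}
Let $\omega\in\Omega$, and let $\nu\geq20$ be fixed.
\begin{enumerate}[(i)]
\item If $H$ is $Z$ or $ZM$, and $3\leq j\leq100$, then for every $X$ we have
\[
T^{\omega/j}H^{[j]}(\half+\omega,X)\ll_\nu\int_{\mathbb R}\frac{|H(\half+ihv,X)|}{(1+|v|)^\nu}\,dv.
\]
\item If $H$ is $\zeta$ or $F$, and $T/2\leq t\leq3T$, then
\[
T^{\omega/3}H_3(\half+\omega+it)\ll_\nu\int_{-T/2}^{T/2}\frac{|H(\half+it+ihv)|}{(1+|v|)^\nu}\,dv+\frac1T.
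\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(\xi)=\xi^{-1}\int\phi'(3+u)e^{\xi u}du$. Its only singularity is a simple pole at $0$ with residue $-1$. Integration by parts gives $\Psi(\xi)\ll_\nu e^{2|\Re\xi|}|\xi|^{-1}(1+|\xi|)^{-\nu}$. By Laplace inversion,
\[
\frac1{2\pi i}\int_{(c)}\Psi(\xi)\Big(\frac{T^{1/j}}n\Big)^{h\xi}d\xi=
\begin{cases}1-\phi_j(n),&\text{if }c<0,\\ -\phi_j(n),&\text{if }c>0.\end{cases}
\]
In case (i) we take $c=-\Re\omega/h$, put $\xi=iv-\omega/h$, and sum over $n$, as we may by absolute convergence. This gives
\[
T^{\omega/j}H^{[j]}(\half+\omega,X)=\frac1{2\pi}\int_{\mathbb R}\Psi(iv-\omega/h)\,T^{ihv/j}H(\half+ihv,X)\,dv,
\]
and (i) follows.

In case (ii) put $s=\half+\omega+it$. The formula with $c=1/h$ gives
\[
H_3(s)=H(s)+\frac1{2\pi i}\int_{(1/h)}\Psi(\xi)T^{h\xi/3}H(s+h\xi)\,d\xi.
\]
Multiply by $T^{\omega/3}$ and move the contour to $\xi=iv-\omega/h$, $v\in\mathbb R$. The pole at $\xi=0$ cancels the term $H(s)$. At the pole $\xi=(1-s)/h$ we have $|\xi|\gg T$ and $e^{2|\Re\xi|}\leq y^4\leq T$, so this pole contributes $O(1/T)$. The range $|v|>T/2$ also contributes $O(1/T)$, by the trivial bound $H(\half+it+ihv)\ll T(T+|v|)$.
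\end{proof}

For $T/2\leq t\leq3T$ we now define the following functions, in which $s=\half+\omega+it$ and each maximum is taken over $\omega\in\Omega_0$:
\begin{align*}
\mathcal A_j(t)&=\max|T^{\omega/j}F_j(s)|,&\mathcal S(t)&=1+\max|S(s)|/w(t),\\
\mathcal B_j(t)&=\max|T^{\omega/j}\zeta_j(s)|/w(t),&\mathcal R(t)&=\max|R(s)|.
\end{align*}
We combine them into
\[
\mathcal H(t)=\sum_{j=3}^{100}\Big(\mathcal S(t)^4\mathcal A_j(t)^{4j/3}+\mathcal R(t)^4\mathcal B_j(t)^{4j/3}\Big).
\]

\begin{lemma}\label{detect}
Let $T/2\leq t\leq3T$, and let $\rho$ be a zero with $h\leq\beta-\half<2h$ and $|\gamma-t|\leq h$. Then
\[
T^{\frac43(\beta-\frac12)}\zeta^*(\rho)^{2k}\ll w(t)^{2k}\mathcal H(t).
\]
\end{lemma}

\begin{proof}
We suppress the argument $t$, and put
\[
\lambda=T^{\beta-1/2},\qquad\Delta=\max_j\lambda^{-1/j}\mathcal A_j,\qquad\Delta'=\max_j\lambda^{-1/j}\mathcal B_j.
\]
Every point of the disc $|s-\rho|\leq1/L$ has the form $\half+\omega+it$ with $\omega\in\Omega_0$ and $|T^\omega|\asymp\lambda$. By \eqref{decomp}, $F(s)-1\ll\Delta$ on this disc. Since $F(\rho)=0$, it follows that $\Delta\gg1$, and hence that $F(s)\ll\Delta$ on the disc. Choosing $j$ to attain the maximum in $\Delta$, and using $2k\leq4\leq4j/3$, we also see that
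\begin{equation}\label{SDelta}
(\mathcal S\Delta)^{2k}\ll\mathcal S^4\Delta^{4j/3}=\lambda^{-4/3}\mathcal S^4\mathcal A_j^{4j/3}\leq\lambda^{-4/3}\mathcal H.
\end{equation}

Suppose that $\mathcal R\leq\half$. The identity $\zeta\cdot(1-R)=SF$ then shows that $\zeta^*(\rho)/w\ll\mathcal S\Delta$, and the lemma follows from \eqref{SDelta}.

Suppose instead that $\mathcal R>\half$. By \eqref{decomp},
\[
\zeta^*(\rho)/w\ll\mathcal S+\Delta'\ll\mathcal S\Delta+\Delta'.
\]
If $\Delta'\leq1$, the second term is absorbed by the first, and \eqref{SDelta} again suffices. If $\Delta'>1$, we use in addition that, for $j$ attaining the maximum in $\Delta'$,
\[
(\Delta')^{2k}\leq(\Delta')^{4j/3}\leq16\lambda^{-4/3}\mathcal R^4\mathcal B_j^{4j/3}\leq16\lambda^{-4/3}\mathcal H.\qedhere
\]
\end{proof}

\section{The mean value of $\mathcal H(t)$}

\begin{lemma}\label{meanH}
Uniformly for $200\leq U\leq L/2$, we have
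\[
\int_{T/2}^{3T}w(t)^{2k}\mathcal H(t)\,dt\ll Th^{-k^2}.
\]
\end{lemma}

\begin{proof}
For $q\geq1$, a function $f$ of $t$, and a function $g$ of $X$, define
\[
\|f\|_q^q=\frac{h^{k^2}}T\int_{T/2}^{3T}|f(t)|^qw(t)^{2k}dt,\qquad
[g]_q^q=\sup_{|a|\leq200}h^{k^2}\,\E\big[|g|^qY^{2k-a}W_a\big].
\]
Both families of norms satisfy the inequalities of H\"older and Minkowski. We must show that $\|\mathcal H\|_1\ll1$. Inside $[\,\cdot\,]_q$ we abbreviate $H(s,X)$ to $H(s)$. The exponent $q$ is always fixed, and $C$ denotes a constant, depending at most on $q$ and $k$, which may change from line to line.

\medskip
\noindent\emph{Step 1: Euler products.}
Suppose that $|g|\ll G$, where $G$ is a $B$-product with $B=O(1)$. Apply Lemma \ref{weight}(iii) to $G^qY^{2k-a}$ and use \eqref{local}. Since $\exp(\sum_{p\leq y}1/p)\asymp1/h$, we obtain
\begin{equation}\label{basic}
[g]_q^q\ll h^{k^2}\exp\Big(\sum_{p\leq T}\frac{|qb_p+2k\mathbf 1_{p\leq y}|^2}{4p}\Big)\ll\exp\Big(C\sum_{p\leq T}\frac{|b_p|}p\Big).
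\end{equation}
In particular, $[1]_q\ll1$ and $[1/Y]_q\ll L^C$. We claim that, for $|\eta|\leq16/L$, $v\in\mathbb R$ and $\omega\in\Omega$,
\begin{align}
\big[Z(\half+\omega)/Y\big]_q+\big[Y/Z(\half+\omega)\big]_q&\ll1,\label{r1}\\
\big[Z(\half+\eta+ihv)/Y\big]_q&\ll U^C(1+|v|)^C,\label{r2}\\
\big[Z(\half+\eta+ihv)M(\half+ihv)\big]_q&\ll1.\label{r3}
\end{align}
To prove these, note that if $\Re z\geq-16/L$, then $|Z(\half+z,X)|$ is within a constant factor of the $e^{32}$-product with $b_p=p^{-z}$ and $c_p=p^{-2z}/2$. We also use the estimate
\begin{equation}\label{mertens}
\sum_{p\leq P}\frac1p\min\Big(1,\frac{V\log p}{\log P}\Big)\ll\log(2V)\qquad(P\geq2,\ V\geq1),
\end{equation}
which follows from Mertens' estimates on splitting the sum at $P^{1/V}$.

In \eqref{r1} we have $b_p=\pm(p^{-\omega}-\mathbf 1_{p\leq y})$, so that
\[
\sum_{p\leq T}\frac{|b_p|}{p}\ll h\sum_{p\leq y}\frac{\log p}p+\sum_{p>y}p^{-1-h/4}\ll1.
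\]
In \eqref{r2} we have $b_p=p^{-\eta-ihv}-\mathbf 1_{p\leq y}$. By \eqref{mertens}, the primes $p\leq y$ contribute $O(\log(2+|v|))$ to $\sum|b_p|/p$, while those with $y<p\leq T$ contribute $O(\log U)$. Thus \eqref{r1} and \eqref{r2} follow from \eqref{basic}.

For \eqref{r3} we use a standard device for smooth sieve weights (compare Appendix D of \cite{GT}). Write $\phi(|u|)=\int\kappa(\xi)e^{-i\xi u}d\xi$, where $\kappa$ is a Schwartz function. Then
\[
M(s,X)=\int_{\mathbb R}\frac{\kappa(\xi)\,d\xi}{Z(s+i\xi/\log x,X)}.
\]
The quotient $Z(\half+\eta+ihv)/Z(\half+ihv+i\xi/\log x)$ has
\[
|b_p|=\big|p^{-\eta}-p^{-i\xi/\log x}\big|\ll\min\Big(1,\frac{(1+|\xi|)\log p}{L}\Big).
\]
By \eqref{basic} and \eqref{mertens}, its norm is $\ll(1+|\xi|)^C$. Minkowski's inequality now gives \eqref{r3}.

\medskip
\noindent\emph{Step 2: The pieces in the random model.}
In this step all Dirichlet series are evaluated at $\half+\omega$, with $\omega\in\Omega$. Combine Lemma \ref{tails}(i), for a sufficiently large $\nu$, with \eqref{r2} and \eqref{r3} for $\eta=0$. This gives
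\begin{equation}\label{r4}
\big[T^{\omega/j}(ZM)^{[j]}\big]_q\ll1,\qquad\big[T^{\omega/j}Z^{[j]}/Y\big]_q\ll U^C\qquad(3\leq j\leq100).
\end{equation}
The coefficients of $Z$ and $\zeta$ agree up to $T$, so $F_j=(ZM)_j$ and $\zeta_j=Z_j$ for $j\geq4$. Since $|T^{\omega/j}|\leq|T^{\omega/(j-1)}|$, we deduce that
\begin{equation}\label{r5}
\big[T^{\omega/j}F_j\big]_q\ll1,\qquad\big[T^{\omega/j}\zeta_j/Y\big]_q\ll U^C\qquad(4\leq j\leq100).
\end{equation}
Moreover, $(ZM)^{[100]}=ZM-1$, $Z^{[100]}=Z-S$, and $|T^{\omega/100}|\geq e^{U/400}$. So \eqref{r4} also yields
\[
[ZM-1]_q+\big[(Z-S)/Y\big]_q\ll e^{-U/500}.
\]
Now
\[
\frac SY=\frac ZY-\frac{Z-S}Y\qquad\text{and}\qquad R=(1-ZM)+ZM\cdot\frac YZ\cdot\frac{Z-S}Y.
\]
As the preceding estimates hold for every fixed $q$, H\"older's inequality and \eqref{r1} give
\begin{equation}\label{r6}
[S/Y]_q\ll1\qquad\text{and}\qquad[R]_q\ll e^{-U/500}.
\end{equation}

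\medskip
\noindent\emph{Step 3: Passage to averages over $t$.}
Let $A$ be a Dirichlet polynomial, let $d\in\{0,1\}$, and let $1\leq m\leq99$ be an integer. With $a=2k-2md$, Lemma \ref{weight}(ii) gives
\[
|A/w^d|^{2m}w^{2k}\ll|A^m|^2W_a=|A/Y^d|^{2m}Y^{2k-a}W_a.
\]
Apply Lemma \ref{mvt}(i) to each term of $|A^m|^2W_a$. If $A$ has length at most $(T/y)^{1/m}$, we obtain
\begin{equation}\label{t1}
\big\|A(\half+it)/w^d\big\|_{2m}\ll\big[A(\half)/Y^d\big]_{2m}.
\end{equation}
If $A$ has length at most $x^3$ and $|v|\leq T/2$, we may take $m=2$ and apply Lemma \ref{mvt}(ii) to each term instead, because $x^6y\leq T^{1/10}$ and $|hv|\leq T/4$. Summing the terms inside the integral over $\theta$ gives
\begin{equation}\label{t2}
\big\|\zeta(\half+it+ihv)A(\half+it)/w^d\big\|_4\ll\sup_{|\eta|=16/L}\big[Z(\half+\eta+ihv)A(\half)/Y^d\big]_4.
\end{equation}

Let $\omega,\omega'\in\Omega$, and write $s=\half+\omega+it$ and $s'=\half+\omega'+it$. Shifts may be absorbed into the coefficients of $A$. From \eqref{t1} with $m=j-1$ and \eqref{r5}, we get
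\begin{equation}\label{e1}
\big\|T^{\omega/j}F_j(s)\big\|_{2j-2}\ll1,\qquad\big\|T^{\omega/j}\zeta_j(s)/w\big\|_{2j-2}\ll U^C\qquad(4\leq j\leq100).
\end{equation}
Since $x^{54}y\leq T$, we may also use \eqref{t1} with $m=18$, and then \eqref{r6} gives
\begin{equation}\label{e2}
\|1\|_{36}+\|S(s)/w\|_{36}\ll1,\qquad\|R(s)\|_{36}\ll e^{-U/500}.
\end{equation}
Next, \eqref{t2}, H\"older's inequality, \eqref{r2}, \eqref{r3} and \eqref{r6} show that, for $|v|\leq T/2$,
\begin{gather*}
\big\|F(\half+it+ihv)\big\|_4+\big\|F(\half+it+ihv)S(s')/w\big\|_4\ll1,\\
\big\|\zeta(\half+it+ihv)R(s')/w\big\|_4\ll U^Ce^{-U/500}(1+|v|)^C\ll(1+|v|)^C.
\end{gather*}
We insert these bounds into Lemma \ref{tails}(ii), by means of Minkowski's inequality. By \eqref{t1}, \eqref{r6} and the bound $[1/Y]_q\ll L^C$, the term $1/T$ in that lemma contributes $O(L^C/T)$. Hence
\begin{equation}\label{e3}
\big\|T^{\omega/3}F_3(s)\big\|_4+\big\|T^{\omega/3}F_3(s)S(s')/w\big\|_4+\big\|T^{\omega/3}\zeta_3(s)R(s')/w\big\|_4\ll1.
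\end{equation}

\medskip
\noindent\emph{Step 4: The maxima.}
By Cauchy's integral formula, the maximum modulus on $\Omega_0$ of a function holomorphic on $\Omega$ is at most an absolute constant times its mean modulus on the boundary of $\Omega$. We apply this to each maximum occurring in $\mathcal H$ and use Minkowski's inequality. The estimates \eqref{e1}, \eqref{e2} and \eqref{e3} then give
\begin{gather*}
\|\mathcal A_j\|_{2j-2}\ll1,\qquad\|\mathcal B_j\|_{2j-2}\ll U^C\qquad(4\leq j\leq100),\\
\|\mathcal S\|_{36}\ll1,\qquad\|\mathcal R\|_{36}\ll e^{-U/500},\qquad\|\mathcal S\mathcal A_3\|_4+\|\mathcal R\mathcal B_3\|_4\ll1.
\end{gather*}
The last bound handles the term $j=3$ of $\mathcal H$. For $j\geq4$ we have $3j/2\leq2j-2$, and the measure defining $\|\cdot\|_q$ has bounded mass by \eqref{e2}. H\"older's inequality with exponents $9$ and $9/8$ therefore bounds the norm $\|\cdot\|_1$ of the $j$th term by
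\[
\|\mathcal S\|_{36}^4\|\mathcal A_j\|_{3j/2}^{4j/3}+\|\mathcal R\|_{36}^4\|\mathcal B_j\|_{3j/2}^{4j/3}\ll1+U^Ce^{-U/125}\ll1.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{th2}}

We first prove that
\begin{equation}\label{dyadic}
\sum_{\substack{T<\gamma\leq2T\\ \beta\geq1/2}}T^{\frac43(\beta-\frac12)}\zeta^*(\rho)^{2k}\ll TL^{k^2+1}.
\end{equation}
When $\beta-\half<200/L$ the weight is bounded, so these zeros are covered by Lemma \ref{unweighted} and \eqref{hrs}. Every other zero in the sum satisfies $h\leq\beta-\half<2h$, where $h=U/L$ and $U=200\cdot2^m\leq L/2$ for some integer $m\geq0$. Let $\Sigma_U$ be the contribution of the zeros belonging to a given $U$. Then
\[
\Sigma_U\leq\frac1{2h}\int_{T/2}^{3T}\sum_{\substack{|\gamma-t|\leq h\\ h\leq\beta-1/2<2h}}T^{\frac43(\beta-\frac12)}\zeta^*(\rho)^{2k}\,dt.
\]

Let $\mathcal N(t)$ and $\mathcal M(t)$ be as in Lemma \ref{cluster}, with $\sigma=\half$ and $r=4h$. The disc in that lemma contains $\half+it+\Omega_0$. So the inner sum has at most $\mathcal N(t)$ terms, and $\zeta^*(\rho)\leq\mathcal M(t)$ in each of them. Define $K=K(k)$ by $2^{kK}=e^{48k+3}$. If $\mathcal N(t)\leq KU$, then the inner sum is $\ll Uw(t)^{2k}\mathcal H(t)$ by Lemma \ref{detect}. If $\mathcal N(t)>KU$, then it is at most
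\[
\mathcal N(t)e^{3U}\mathcal M(t)^{2k}\ll2^{k\mathcal N(t)}e^{3U}\mathcal M(t)^{2k}\leq e^{-48kU}4^{k\mathcal N(t)}\mathcal M(t)^{2k}.
\]
The power of $T$ in Lemma \ref{cluster} is $T^{48kh}=e^{48kU}$. Hence Lemmas \ref{cluster} and \ref{meanH}, together with \eqref{hrs}, give
\[
\Sigma_U\ll\frac Uh\,Th^{-k^2}+\frac{I_k(T)}h\ll TL^{k^2+1}\big(U^{-k^2}+U^{-1}\big).
\]
Since $k>0$, the sum over $U=200\cdot2^m$ converges, and \eqref{dyadic} follows.

Now apply \eqref{dyadic} with $T_n=T/2^n$ in place of $T$, for each $n\geq1$ such that $T_n$ exceeds a large constant. The disc $|\alpha|\leq1/\log T$ is contained in the disc $|\alpha|\leq1/\log T_n$. Also $T^{\frac43(\beta-\frac12)}\leq2^{2n/3}T_n^{\frac43(\beta-\frac12)}$, because $\beta<1$. The remaining zeros have bounded height and contribute $O(T^{2/3})$. Therefore
\[
\sum_{\substack{0<\gamma\leq T\\ \beta\geq1/2}}T^{\frac43(\beta-\frac12)}\zeta^*(\rho)^{2k}\ll T^{2/3}+TL^{k^2+1}\sum_{n\geq1}2^{-n/3}\ll N(T)L^{k^2}.
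\]
This proves Theorem \ref{th2}. \qed

\section{Theorem \ref{th2} implies Theorem \ref{th1}}

If $\rho$ is a zero, then $1-\bar\rho$ is a zero with the same ordinate and multiplicity.

\begin{lemma}\label{cauchy}
Let $\ell\in\mathbb N$, and let $\rho$ be a zero with $\beta\geq\half$ and $0<\gamma\leq T$. Then
\[
\zeta^{(\ell)}(\rho)\ll_\ell L^\ell\zeta^*(\rho)\qquad\text{and}\qquad\zeta^{(\ell)}(1-\bar\rho)\ll_\ell L^\ell\,T^{\beta-1/2}\zeta^*(\rho).
\]
\end{lemma}

\begin{proof}
For $|\alpha|\leq1/L$, the functional equation gives
\[
|\zeta(1-\bar\rho+\alpha)|=|\chi(1-\bar\rho+\alpha)|\,|\zeta(\rho-\bar\alpha)|\ll T^{\beta-1/2}\zeta^*(\rho).
\]
Both bounds now follow from Cauchy's inequality on circles of radius $1/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $0<k\leq2/3$ and $\ell\in\mathbb N$. Since $2k\leq4/3$, Lemma \ref{cauchy} and Theorem \ref{th2} give
\[
\sum_{0<\gamma\leq T}\big|\zeta^{(\ell)}(\rho)\big|^{2k}\ll_{k,\ell}L^{2k\ell}\sum_{\substack{0<\gamma\leq T\\ \beta\geq1/2}}T^{2k(\beta-\frac12)}\zeta^*(\rho)^{2k}\ll_{k,\ell}N(T)L^{k(k+2\ell)}.
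\]
The theorem is the case $\ell=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the first sum, each zero to the left of the critical line has the form $1-\bar\rho$ with $1<T^{\beta-1/2}\leq e^c$. By Lemma \ref{cauchy}, the sum is $\ll_{k,c}L^{2k}\sum_{0<\gamma\leq T,\,\beta\geq1/2}\zeta^*(\rho)^{2k}$, and Theorem \ref{th2} applies for $0<k\leq2$.

Since $|\zeta'(1-\rho)|=|\zeta'(1-\bar\rho)|$, the terms of the second sum are unchanged under $\rho\mapsto1-\bar\rho$. For $\beta\geq\half$ they are $\ll L^{2k}T^{k(\beta-1/2)}\zeta^*(\rho)^{2k}$ by Lemma \ref{cauchy}, and Theorem \ref{th2} applies for $0<k\leq4/3$.
\end{proof}

\end{document}
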